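\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\F{{\mathbb F}}\def\G{{\mathbb G}}
\def\Cp{{\mathbb C_p}}\def\bS{{\mathbb S}}
\def\O{{\mathscr O}}\def\cD{{\mathscr D}}\def\cF{{\mathscr F}}\def\cL{{\mathscr L}}
\def\ua{{\underline a}}\def\ca{{\check{\underline a}}}
\def\ve{\varepsilon}\def\ot{\otimes}\def\lra{\longrightarrow}
\def\Fr{{\mathsf F}}\def\ws{\widetilde\sigma}
\def\dR{{\mathrm{dR}}}\def\an{{\mathrm{an}}}\def\syn{{\mathrm{syn}}}
\def\et{{\mathrm{\acute et}}}\def\reg{{\mathrm{reg}}}\def\per{{\mathrm{per}}}
\def\Log{\operatorname{Log}}\def\Ross{{\xi_{\mathrm{Ross}}}}
\def\Defn{\fbox{Def.}\qquad}

\begin{document}
\title{Syntomic regulators of the higher Ross symbols\\
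at all primes and all smooth fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asakura computed the unit root component of the syntomic regulator of a higher Ross
symbol, for large primes and ordinary fibers with good reduction. We determine the
whole regulator, for every prime and every smooth fiber of the hypergeometric scheme.
\end{abstract}

\section{Introduction}
Let $d\geq1$ and $n_0,\ldots,n_d\geq2$ be integers, and let $\nu_k$ be an $n_k$-th root
of unity. Asakura's {\it higher Ross symbol} \cite{As1} is the Milnor symbol
\[
\Ross=\left\{\frac{1-x_0}{1-\nu_0x_0},\ldots,\frac{1-x_d}{1-\nu_dx_d}\right\}
\quad\text{on}\quad U_t:(1-x_0^{n_0})\cdots(1-x_d^{n_d})=t.
\]
The weight $d$ part of $H^d_\dR(U_t)$ is a sum of eigenspaces $H_\ua$, indexed by
$\ua=(a_0,\ldots,a_d)$ with $a_k=1-i_k/n_k$ and $0<i_k<n_k$. Each has a basis
$\omega_\ua,D\omega_\ua,\ldots,D^d\omega_\ua$, where $D=t\frac d{dt}$. Put
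$\gamma_\ua=\prod_k(1-\nu_k^{i_k})$. The main theorem of \cite{As2} (Theorem 5.5 there) is
the formula
\begin{equation}\label{old}
\frac{Q(\reg_\syn(\Ross|_{U_\alpha}),\eta_{-i_0,\ldots,-i_d})}
{Q(\omega_\ua,\eta_{-i_0,\ldots,-i_d})}=\gamma_\ua\,\cF^{(\sigma)}_\ua(t)|_{t=\alpha},
\end{equation}
in which $Q$ is the cup-product pairing, $\eta_{-i_0,\ldots,-i_d}$ is a unit root vector, and
$\cF_\ua^{(\sigma)}$ is the $p$-adic hypergeometric function of logarithmic type \cite{New}.
It gives one of the $d+1$ coordinates in $H_\ua$. The prime must satisfy $p>d+1$ and
$p>\mathrm{lcm}(n_0,\ldots,n_d)$ (for $d=1$, the latter is weakened to $p\nmid n_0n_1$).
The parameter $\alpha$ must lie in $W=W(\overline\F_p)$, with ordinary reduction
different from $0$ and $1$.

\medskip

Our purpose is to find all the coordinates and to remove all these conditions.
We allow any prime, including the divisors of $n_0\cdots n_d$, and any $\alpha\neq0,1$
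in a $p$-adic field with arbitrary ramification. In this generality the regulator is
described by its Bloch--Kato logarithm $\Log(\Ross|_{U_\alpha})$, taken with respect to a
branch of $\log$ (\S\ref{reg-sect}). The de Rham class in \eqref{old} is $(1-\Phi)\Log$, where
$\Phi$ is the Frobenius divided by $p^{d+1}$. The answer is governed by the number
\[
\rho_\ua=\prod_{k:\,|a_k|>1}|a_k|^{-1}p^{-1/(p-1)},
\]
which is the $p$-adic radius of convergence of ${}_{d+1}F_d(\ua;1,\ldots,1;t)$.
Our main result (Theorem \ref{main}) says the following.

If $|\alpha|=\rho_\ua$ and $|\alpha-1|=1$, the $\ua$-component of $(1-\Phi)\Log$ is the
convergent series
\begin{equation}\label{new}
\gamma_\ua\sum_{m=0}^\infty\kappa_m\,\frac{t^m}{m!}\frac{d^m\omega_\ua}{dt^m}\bigg|_{t=\alpha},
\end{equation}
where the $\kappa_m$ are the Mahler coefficients of an explicit function on $\Z_p$. No
ordinarity is needed, and \eqref{old} follows for all $p\nmid n_0\cdots n_d$
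(Corollary \ref{cor-old}). For the other $\alpha$, the $\ua$-component of $\Log$ is obtained
by applying an explicit differential operator to a single function. For $|\alpha|>\rho_\ua$
this function is
\[
\frac1{a_0\cdots a_d\,t}\;{}_{d+2}F_{d+1}\left({1,\ldots,1\atop 1+a_0,\ldots,1+a_d};\frac1t\right).
\]
For $|\alpha|<\rho_\ua$ it is a logarithmic series with $p$-adic gamma factors. In the remaining
residue disc at $t=1$ it is singled out by a functional equation. As an application, when the $n_k$ are
powers of $p$, the regulators of the non-trivial higher Ross symbols are linearly independent on
every smooth fiber with $|\alpha|>p^{-d-1}$ (Corollary \ref{cor-indep}). We do not treat the singular
fiber $\alpha=1$ or the $p$-adic Beilinson conjecture.

\medskip

Formulas of the type \eqref{old} for curves are found in \cite{New} and \cite{Ne}. Asakura and
Miyatani \cite{AM} obtain both coordinates of the regulator for a family of elliptic curves, at
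fibers with good reduction. The closest work is that of Asakura and Hagihara \cite{AH}. Following
Dwork and Kedlaya \cite{Ke2}, they write the Frobenius of a hypergeometric equation with
$p$-integral parameters as a differential operator of infinite order. They compute its
residue at $t=0$ by $p$-adic polygamma values (see also \cite{BV}), and apply this to syntomic
regulators of Milnor symbols. Thus for $\rho_\ua=1$ our formula for the Frobenius, and the
gamma factors at $t=0$, are variants of known ones. What we add is the closed form \eqref{new}, the
fibers with bad reduction, and the parameters which are not $p$-integral.

The proof rests on the Hyodo--Kato cohomology of Colmez and Nizio\l{}, which provides a Frobenius
without a model of $U_\alpha$. We use it in the semilinear form of Ogus \cite{Og}, as Coleman
\cite{Co} did for Fermat curves of degree divisible by $p$. The two main steps are to compute the
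Frobenius on an affinoid which carries all the relevant cohomology (Proposition \ref{frob}), and to show
that the Frobenius-fixed vector varies horizontally (Proposition \ref{horiz}). The second is
modeled on Deligne's Principle B \cite{De}.

\medskip\noindent{\bf Convention.}
The absolute value on $\Cp$ has $|p|=p^{-1}$. We fix $\pi\in\Q_p(\mu_p)$ with $\pi^{p-1}=-p$, a branch
of $\log$ with $\log p\in\Q_p$, and a continuous automorphism $\Fr$ of $\Cp$ which fixes
$\mu_{p^\infty}$ and induces the $p$-th power map on the residue field. Let $\bS\subset\Cp\setminus\{0,1\}$
be the set of elements algebraic over $W[1/p]$. For $\alpha\in\bS$, the letter $K$ denotes a complete
discretely valued subfield of $\Cp$ containing $\alpha$ and all $\mu_{n_k}$.

\section{$p$-adic Hypergeometric Functions}
\subsection{Hypergeometric series}
Let $a\in\Q\cap(0,1)$ have denominator $n$. We call $a$ {\it tame} if $p\nmid n$, and {\it wild}
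otherwise. Put $\varpi_a=1$ in the tame case, $\varpi_a=n\pi$ in the wild case, and $\rho_a=|\varpi_a|$.
Define $a'\in\Q\cap(0,1)$ by
\[
\Defn pa'-a\in\Z[1/p],\qquad a'-a\in\Z_{(p)}.
\]
The map $a\mapsto a'$ permutes the fractions with denominator $n$, and $\Fr(\zeta^{na'})=\zeta^{na}$ for
$\zeta\in\mu_n$. We write $a^{(j)}$ $(j\in\Z)$ for its iterates. For tame $a$ it is the Dwork prime.

Let $\Lambda=\Cp[\ve]/(\ve^{d+2})$ with the maximum norm on coefficients, and write
$x^\ve=\exp(\ve\log x)$. With the convention $(x)_{-m}=1/(x-m)_m$ for the Pochhammer symbol, put
\[
u_a(l;\ve)=\frac{(a+\ve)_l}{(1+\ve)_l}\quad(l\in\Z),\qquad u_a(l)=u_a(l;0).
\]
\begin{lem}\label{est}
\begin{enumerate}
\item[\rm(1)] $(pnm)^{-1}\leq|u_a(m)|\rho_a^m\leq1$ for $m\geq1$.
\item[\rm(2)] $\|u_a(l;\ve)\|\leq(|l|+2)^{O(1)}\rho_a^{-l}$ for $l\in\Z$, and $\ve$ divides $u_a(l;\ve)$ if $l<0$.
\item[\rm(3)] $\|(l+a+\ve)_j/(a)_j\|\leq(j+2)^{O(1)}$ for $j\geq0$, uniformly in $l\in\Z$.
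\end{enumerate}
\end{lem}
\begin{proof}
(1) If $a$ is tame, the number of multiples of $p^e$ among $a,\ldots,a+m-1$ exceeds $\lfloor m/p^e\rfloor$
by $0$ or $1$, and it is zero for $p^e>nm$. If $a$ is wild, use $|(a)_m|=|n|^{-m}$ and
$|\pi|^m\leq|m!|\leq pm|\pi|^m$.

(2) For $m\geq1$, the ratio $u_a(m;\ve)/u_a(m)$ is a product of factors $(1+\ve/x)^{\pm1}$ with $|x|^{-1}\leq nm$.
So the ratio and its inverse have norm at most $(nm)^{d+1}$. Now apply (1) and the identity
$u_a(-m;\ve)=\frac{\ve}{\ve-m}\,u_{1-a}(m;-\ve)^{-1}$.

(3) For wild $a$ the norm is $1$. For tame $a$, Vandermonde's identity writes $(l+a+\ve)_j/j!$ as a
$\Z_p$-linear combination of $\binom\ve i$ with $i\leq j$, and $\|\binom\ve i\|\leq(i+1)^{d+1}$. Apply (1).
\end{proof}
For $\ua=(a_0,\ldots,a_d)$ we define $u_\ua$, $\varpi_\ua$, $\rho_\ua$ as products over the entries, and
$\ua'$, $\ca=(1-a_k)_k$ entrywise. Put
\[
P_\ua=D^{d+1}-t\prod_{k}(D+a_k),\qquad F_\ua(t;\ve)=\sum_{l\geq0}u_\ua(l;\ve)t^{l+\ve},\qquad F_\ua(t)=F_\ua(t;0).
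\]
Then $P_\ua F_\ua(t;\ve)=\ve^{d+1}$. By the lemma, the radius of convergence of $t^{-\ve}F_\ua(t;\ve)$ and of
$F_\ua(t)$ is $\rho_\ua$.

\subsection{The functions $\beta_\ua$ and $\kappa_\ua$}
By Amice's theorem \cite{Am}, a function $\chi(s)=\sum\chi_m\binom sm$ on $\Z_p$ is locally analytic if and only if
$\|\chi\|_\theta:=\sup|\chi_m|\theta^m$ is finite for some $\theta>1$. For such $\chi$ we put
\[
\chi(D)=\sum_{m\geq0}\chi_m\binom Dm=\sum_{m\geq0}\chi_m\frac{t^m}{m!}\frac{d^m}{dt^m}.
\]
This operator preserves the analytic functions on $|t-1|<1$, and $\chi(D)t^{l+\ve}=\chi(l+\ve)t^{l+\ve}$.
We shall also use
\begin{equation}\label{binom}
\binom si\binom sj\in\sum_{m\leq i+j}\Z\binom sm.
\end{equation}
It shows that $\|\cdot\|_\theta$ is submultiplicative.

We say that $c\in\Cp$, or the $\Cp$-morphism $\sigma(t)=ct^p$, is {\it admissible} for $\ua$ if $c$ is algebraic over
$W[1/p]$ and $|c\varpi_\ua^{p-1}-1|<1$. For instance $c=\Fr(\alpha)\alpha^{-p}$ is admissible if $\alpha\in\bS$ and
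$|\alpha|=\rho_\ua$. For admissible $c$, define a function on $\Z_{\geq0}$ by
\[
\Defn\beta_\ua(pm)=c^m\frac{u_{\ua'}(m)}{u_\ua(pm)},\qquad\beta_\ua(l)=0\quad(p\nmid l).
\]
\begin{lem}
$\beta_\ua$ extends to a locally analytic function on $\Z_p$.
\end{lem}
\begin{proof}
Write $c=c_0\cdots c_d$ with $c_k$ admissible for $a_k$. Then $\beta_\ua=\prod\beta_{a_k}$, so we may consider
a single $a$. The function $\chi(m)=\beta_a(pm)$ satisfies $\chi(m+1)=q(m)\chi(m)$, where
\[
q(s)=c\,\frac{p(s+a')\,(ps+1)_{p-1}}{(ps+a)_p}.
\]
This is analytic on $|s|\leq1$, and $q-1$ has Gauss norm $<1$. Indeed, for tame $a$ the factor $p(s+a')$
cancels, and what remains reduces to $c\,(p-1)!/(p-1)!$. For wild $a$, the function $q$ has the same reduction as
$cpa^{1-p}(p-1)!$, hence as $-cpn^{p-1}=c\varpi_a^{p-1}$. Therefore $\theta\|q-1\|_\theta<1$ for $\theta$ near $1$.
The summation operator $\Sigma:\binom sm\mapsto\binom s{m+1}$ has norm $\theta$. So the equation
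$\chi=1+\Sigma((q-1)\chi)$, which characterizes $\chi$ on $\Z_{\geq0}$, has a solution with $\|\chi\|_\theta<\infty$.
\end{proof}
Since $\beta_\ua(0)=1$, we get a second locally analytic function and an element of $1+\ve\Lambda$,
\[
\Defn\kappa_\ua(s)=\frac{1-\beta_\ua(s)}s,\qquad b_\ua(\ve)=c^{-\ve/p}\beta_\ua(\ve).
\]
The element $b_\ua$ does not depend on $c$.
\begin{lem}\label{betaF}
\begin{enumerate}
\item[\rm(1)] $\beta_\ua(D)F_\ua(t;\ve)=b_\ua(\ve)F_{\ua'}(ct^p;\ve/p)$.
\item[\rm(2)] If $\rho_\ua=1$, then $b_\ua(\ve)=\prod_k\Gamma_p(a_k)\Gamma_p(\ve)/\Gamma_p(a_k+\ve)$, where $\Gamma_p$ is
Morita's gamma function, and $b_\ua(\ve)b_\ca(-\ve)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
The identity $\beta_\ua(pm+x)u_\ua(pm;x)=\beta_\ua(x)c^mu_{\ua'}(m;x/p)$ holds for $x\in p\Z_{\geq0}$ by definition.
Hence it holds for the Taylor expansions at $x=0$, which is (1). In the same way the first formula of (2) follows from
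$(a)_{pm}=(-1)^{pm}p^m(a')_m\Gamma_p(a+pm)/\Gamma_p(a)$ and $(pm)!=(-1)^{pm}p^mm!\,\Gamma_p(pm)$.
The second holds because $\Gamma_p(x)\Gamma_p(1-x)$ is locally constant and $\Gamma_p(1-x)=-\Gamma_p(-x)$ on $p\Z_p$.
\end{proof}

\subsection{Solutions of the inhomogeneous equation}\label{z-sect}
The equations
\begin{equation}\label{gamma}
\Gamma_\ua(\ve)=b_\ua(\ve)\Gamma_{\ua'}(\ve/p),\qquad\Gamma_\ua(\ve)\in1+\ve\Lambda,
\end{equation}
taken over an orbit of $\ua\mapsto\ua'$, have a unique solution. By iteration it is
$\Gamma_\ua(\ve)=\prod_{j\geq1}b_{\ua^{(-j)}}(p^j\ve)^{-1}$.
For $g\in\Lambda$, let $z_{\ua,g}(t)$ be the coefficient of $\ve^{d+1}$ in $-g(\ve)F_\ca(t;-\ve)$. It satisfies
$P_\ca z_{\ua,g}=(-1)^dg(0)$. We put
\[
\Defn z^0_\ua(t)=z_{\ua,\Gamma_\ua}(t),\qquad
z^\infty_\ua(t)=\sum_{m=1}^\infty\frac{(m-1)!^{\,d+1}}{(a_0)_m\cdots(a_d)_m}\,t^{-m}.
\]
Both satisfy $P_\ca z=(-1)^d$. By Lemma \ref{est}, the first converges on $0<|t|<\rho_\ua$ and the second on $|t|>\rho_\ua$.

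\section{Hypergeometric Schemes}
\subsection{Review from \cite{As1}}
Let $A=\Cp[t,(t-t^2)^{-1}]$, $S=\operatorname{Spec}A$, $\cD=A\langle D\rangle$, and let $U\to S$ be the family of the $U_t$.
Let $I$ be the set of the tuples $\ua$ of the introduction. The group $G=\prod\mu_{n_k}$ acts on $U$. A subscript $\ua$
indicates the eigenspace of the character $(\zeta_k)\mapsto\prod\zeta_k^{-n_ka_k}$. A superscript $+$ indicates the sum of
these eigenspaces over $I$, which is cut out by an idempotent of $\Q[G]$. Put
\[
\omega_\ua=n_0^{-1}x_0^{i_0-n_0}\prod_{k=1}^d\frac{x_k^{i_k-1}dx_k}{1-x_k^{n_k}}.
\]
\begin{thm}[\cite{As1}; see {\cite[\S3.1]{As2}}]
The family $U/S$ has a smooth compactification by a relative simple normal crossing divisor. One has
$H^i_\dR(U/S)^+=0$ for $i\neq d$, and $H:=H^d_\dR(U/S)^+$ is the part of weight $d$. The class $\omega_\ua$ gives an
isomorphism $\cD/\cD P_\ua\cong H_\ua$.
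\end{thm}
Write $P_\ua=\sum_lP_l(t)D^l$, so that $P_{d+1}=1-t$, and $P_l(0)=0$ for $l\leq d$. For $z$ in a differential $A$-algebra,
put
\[
\Defn\eta_\ua(z)=\sum_{j=0}^dw_jD^j\omega_\ua,\qquad w_j=\sum_{l>j}(-D)^{l-j-1}(P_lz).
\]
For $z=F_\ca$ this is the horizontal vector of \cite[Proposition 4.1]{As2}, and the next lemma is the same computation.
\begin{lem}\label{eta}
A section $v$ of $H_\ua$ has $Dv$ proportional to $\omega_\ua$ if and only if $v=\eta_\ua(z)$ for some $z$.
Moreover $D\eta_\ua(z)=(-1)^d(P_\ca z)\,\omega_\ua$.
\end{lem}
\begin{proof}
Let $v=\sum v_jD^j\omega_\ua$ with $v_d=(1-t)z$. Then
\[
Dv=(Dv_0-P_0z)\omega_\ua+\sum_{j=1}^d(v_{j-1}+Dv_j-P_jz)D^j\omega_\ua.
\]
The last sum vanishes exactly when $v_j=w_j$ for all $j$. In that case
$Dv_0-P_0z=-\sum_l(-D)^l(P_lz)=(-1)^dP_\ca z$.
\end{proof}

\subsection{The extension $M$}
Let $Y=\prod_k(\G_m\setminus\mu_{n_k})$, $y_k=1-x_k^{n_k}$ and $\tau=y_0\cdots y_d$. The morphism $\tau$ is smooth, and
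$Y_\alpha=\tau^{-1}(\alpha)$ is open in $U_\alpha$. Its complement is stratified by pieces on each of which some
$\mu_{n_k}$ acts trivially. Hence $H^\bullet(U_\alpha)^+=H^\bullet(Y_\alpha)^+$ for $\alpha\neq0,1$, and similarly over $S$.
By the K\"unneth formula, $H^\bullet_\dR(Y)^+$ is concentrated in degree $d+1$, with basis
\begin{equation}\label{Theta}
\Theta_\ua=\bigwedge_{k=0}^d\frac{x_k^{-n_ka_k}}{n_k}\frac{dy_k}{y_k}
=\bigwedge_{k=0}^d\frac1{n_k}\sum_{\zeta\in\mu_{n_k}}\zeta^{-n_ka_k}\frac{dx_k}{x_k-\zeta}.
\end{equation}
One has $\Theta_\ua=\omega_\ua\wedge d\tau/\tau$ and $d\log\Ross=\sum\gamma_\ua\Theta_\ua$.

Let $M$ be the $+$ part of the $(d+1)$-st de Rham cohomology over $S$ of the pair $(Y\times S,\{\tau=t\})$. There is an
exact sequence
\begin{equation}\label{ext}
0\lra H\lra M\lra A\ot H^{d+1}_\dR(Y)^+\lra0,
\end{equation}
in which we send the restriction of a $d$-form $\vartheta$ to the class $(-1)^d[d\vartheta]$. The fibers at $\alpha$ are written
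$H(\alpha)$ and $M(\alpha)=H^{d+1}_\dR(Y,Y_\alpha)^+$.

Let $R=\Cp[y_k^{\pm1},(1-y_k)^{-1};\,0\leq k\leq d]$, and let $D_k$ be the Lie derivative along $y_k\partial/\partial y_k$.
Since all schemes are affine and we are in top degree, the de Rham complexes give the following presentations.
The map $f\Theta_\ua\mapsto[f\omega_\ua]$ identifies $H_\ua$ with $R\Theta_\ua/\sum_k(D_k-D_0)R\Theta_\ua$, on which $t$ acts
as $\tau$, after inverting $1-t$. The operator $D$ is induced by any $D_k$. The module $M_\ua$ is the quotient of
$(A\ot_\Cp R\Theta_\ua)\oplus H_\ua$ by the relations $[D_k(f\Theta_\ua)]=[f\omega_\ua]$. As the vector field
$t\partial/\partial t+y_k\partial/\partial y_k$ is tangent to $\{\tau=t\}$, we have
\begin{equation}\label{DDk}
D[f\Theta_\ua]=[D_k(f\Theta_\ua)]=[f\omega_\ua].
\end{equation}
Put $e_\ua=[\Theta_\ua]$. Then $De_\ua=\omega_\ua$, and the $D^je_\ua$ $(0\leq j\leq d+1)$ form a basis of $M_\ua$.

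\subsection{Periods}
For $a=a_k$ and $y=y_k$, the module $\Cp[y^{\pm1},(1-y)^{-1}](1-y)^{-a}$ is the quotient of $\Cp[y^{\pm1}]\langle D_k\rangle$
by the left ideal generated by $D_k-y(D_k+a)$, because $a\notin\Z$. Let $D_k$ act on $r\in\Cp(s)$ as multiplication by $s$, and $y$ as
$r(s)\mapsto r(s-1)s/(s+a-1)$. Then there is a unique homomorphism $f(1-y)^{-a}\mapsto r_f(s)$ with $r_1=1$. Explicitly,
\[
r_{y^m}(s)=u_a(-m;s),\qquad r_{(1-y)^{-j}}(s)=(s+a)_j/(a)_j.
\]
Extend $f\mapsto r_f$ linearly to $R$ by $r_{f_0(y_0)\cdots f_d(y_d)}=\prod r_{f_k}$. The ring $R$ has a basis of {\it monomials}
\begin{equation}\label{mono}
f=\prod_ky_k^{m_k}(1-y_k)^{-j_k},\qquad m_k\in\Z,\quad j_k\geq0,\quad m_kj_k=0.
\end{equation}
Put $J_l(f)=r_f(l+\ve)u_\ua(l;\ve)$. For a monomial we have
\begin{equation}\label{Jl}
J_l(f)=\prod_ku_{a_k}(l-m_k;\ve)\frac{(l+a_k+\ve)_{j_k}}{(a_k)_{j_k}}.
\end{equation}
This is regular at $\ve=0$, and divisible by $\ve^{d+1}$ if $l<\min m_k$. By the presentations above, the formulas
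\[
\Defn\per[f\omega_\ua]=\sum_{l\in\Z}\ve J_l(f)t^{l+\ve},\qquad\per[f\Theta_\ua]=\sum_{l\in\Z}\frac\ve{l+\ve}J_l(f)t^{l+\ve}
\]
define a $\cD$-linear map $\per:M_\ua\to t^\ve\Lambda((t))$. Here $\ve/(l+\ve)$ means $1$ for $l=0$.

We have $\per(D^je_\ua)=t^\ve(\ve^j+O(t))$. So the matrix of $t^{-\ve}\per$ is a power series with constant term $1$,
and $\per$ is injective. This matrix converges on $|t|<\rho_\ua$ by Lemma \ref{est}. It is invertible there, since its
determinant is a Wronskian.
\begin{lem}\label{vg}
For $g\in\Lambda$, the section $v_{\ua,g}=g(0)e_\ua-\eta_\ua(z_{\ua,g})$ is horizontal, and $\per(v_{\ua,g})=g$.
\end{lem}
\begin{proof}
It is horizontal by Lemma \ref{eta}. So its period is constant, and can be computed by setting $t=0$ and $\log t=0$.
If $g=\sum g_j\ve^j$, this turns $w_j$ into $-g_{j+1}$, and $v_{\ua,g}$ into $\sum g_jD^je_\ua$.
\end{proof}

\subsection{Continuity of the reduction of forms}
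For $\rho\leq1\leq\lambda$ in $p^\Q$, let $B(\rho,\lambda)$ be the affinoid $\rho/\lambda\leq|y|\leq\rho\lambda$, $|1-y|\geq1/\lambda$.
We always take $\lambda$ so close to $1$ that $\rho\lambda<1$ if $\rho<1$. Put
\[
B_\lambda=\prod_kB(\rho_{a_k},\lambda),\qquad T_\mu=B(\rho_\ua,\mu)\subset S^\an.
\]
\begin{prop}\label{cont}
\begin{enumerate}
\item[\rm(1)] For each $\lambda>1$ there is $\mu>1$ such that $f\mapsto[f\Theta_\ua]$ extends from $R$ to a continuous map
$\O(B_\lambda)\to\O(T_\mu)\ot_AM_\ua$.
\item[\rm(2)] It also extends to a continuous map $\O((S^\an)^{d+1})\to\O(S^\an)\ot_AM_\ua$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f$ be the monomial \eqref{mono}. Put $N=1+\sum(|m_k|+j_k)$, $N'=(d+1)N$ and $\rho=\rho_\ua$. Let $h(t)$ be a coordinate of
$[f\Theta_\ua]$ in the basis $D^je_\ua$. We bound first the degree of $h$ and then its size.

The fractions
\[
r_{\tau^N}=\prod_k\frac{(s+1-N)_N}{(s+a_k-N)_N},\qquad r_{\tau^{-N}}=\prod_k\frac{(s+a_k)_N}{(s+1)_N}
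\]
are in lowest terms. Their denominators are coprime, and the product of these is a multiple of the denominator of $r_f$.
Partial fractions therefore give polynomials $Q_0,Q_\pm$ of degree $\leq N'$ with
$(r_f(s)-r_f(0))/s=Q_0+Q_+r_{\tau^N}+Q_-r_{\tau^{-N}}$. Comparing periods, we find
\begin{equation}\label{bez}
[f\Theta_\ua]=r_f(0)e_\ua+\big(Q_0(D)+Q_+(D)t^N+Q_-(D)t^{-N}\big)\omega_\ua.
\end{equation}
The matrix of $D$ on $M_\ua$ has a simple pole at $t=1$ and no other pole on $\mathbb P^1$. Hence
$(t-t^2)^{N'}h$ is a polynomial of degree $\leq3N'$.

By \eqref{Jl} and Lemma \ref{est}, the coefficient of $t^{l+\ve}$ in $\per[f\Theta_\ua]$ vanishes for $l<-N$, and has norm at most
$(N+|l|+1)^{O(1)}\rho^{-l}\prod\rho_{a_k}^{m_k}$. The period matrix is invertible on the circle $|t|=\rho/\mu$. So on this circle
\[
|h|\leq C_\mu N^{O(1)}\mu^N\prod_k\rho_{a_k}^{m_k},
\]
with $C_\mu$ independent of $f$. Together with the degree bound, this shows that $h$ grows at most exponentially in $N$ on each
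affinoid of $S^\an$. Analytic functions on $(S^\an)^{d+1}$ are the series in the monomials whose coefficients decay faster than
any exponential in $N$. This proves (2).

More precisely, the degree bound shows that the norm of $h$ on $T_\mu$ is at most $\mu^{7N'}$ times its norm on $|t|=\rho/\mu$.
The monomials such that $j_k=0$ for all wild $a_k$ form an orthogonal basis of $\O(B_\lambda)$, and have norm
$\lambda^{N-1}\prod\rho_{a_k}^{m_k}$. If $\mu^{7d+8}<\lambda$, the map on this basis thus extends continuously.

We must still check that the extension takes the value $[f\Theta_\ua]$ on the other monomials. Let $a$ be wild. The two-sided
series $\sum c_ly^l$ with $\|c_l\|\leq(|l|+2)^{O(1)}\rho_a^{-l}$ form a module over $\O(B(\rho_a,\lambda))$, and $1-y$ is a unit
of this ring. Hence for $f=(1-y)^{-j}$ the series $\sum_lr_f(l+\ve)u_a(l;\ve)y^l$ is the product of $\sum_lu_a(l;\ve)y^l$ and the Taylor
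series of $f$. So the two values in question have the same period, and they agree.
\end{proof}
\begin{cor}\label{calc}
Let $\chi_0,\ldots,\chi_d$ be locally analytic, with product $\chi$. For $\lambda$ and then $\mu$ close enough to $1$, the following hold.
\begin{enumerate}
\item[\rm(1)] $\chi(D)v$ converges on $T_\mu$ for every $v$ in $M_\ua$ or in its dual.
\item[\rm(2)] $\chi_0(D_0)\cdots\chi_d(D_d)\Theta_\ua$ converges in $\O(B_\lambda)\Theta_\ua$, and its class is $\chi(D)e_\ua$.
\end{enumerate}
\end{cor}
\begin{proof}
We have
\begin{equation}\label{binomD}
\binom{D_k}m\Theta_\ua=u_{a_k}(m)\Big(\frac{y_k}{1-y_k}\Big)^m\Theta_\ua,
\end{equation}
and the coefficient has norm $\leq\lambda^{2m}$ on $B_\lambda$. By \eqref{DDk} and Proposition \ref{cont}, for any $r<1$ the Taylor matrix
$\big(\sum_mX^m\binom DmD^je_\ua\big)_j$ converges on $T_\mu\times\{|X|\leq r\}$ for $\mu$ near $1$. Its determinant is a Wronskian,
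so its inverse converges too. This and the Leibniz rule give (1). Part (2) follows from \eqref{DDk} after rearranging the
series by \eqref{binom}.
\end{proof}

\section{Frobenius on Hypergeometric Schemes}
\subsection{Review of Hyodo--Kato cohomology}
Colmez and Nizio\l{} attach to each smooth dagger variety $X$ over $\Cp$ a Hyodo--Kato complex over $\Q_p^{\mathrm{nr}}$,
with Frobenius $\varphi$ and monodromy $\mathsf N$. They construct a quasi-isomorphism $\iota_{\mathrm{HK}}$ from its scalar extension to
$\Cp$ onto the de Rham complex. All this is functorial at the level of complexes (\cite{CN1}, \cite[\S1.1, \S4]{CN2}).
We take $\iota_{\mathrm{HK}}$ for our branch of $\log$. Changing $\log p$ by $x$ composes it with $\exp(\pm x\mathsf N)$.

For affinoid $X$ the cohomology is finite dimensional \cite{GK}, and $\varphi\ot\Fr$ defines an $\Fr$-semilinear bijection $\phi$ of
$H^\bullet_\dR(X)$. Using the strata of a simple normal crossing divisor $Z$, one gets $\phi$ on $H^\bullet_\dR(X,Z)$. Passing to the
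inverse limit, one gets it for Stein pairs. We use the following properties.
\begin{description}
\item[(F1)] $\phi$ commutes with the pull-back by $\Cp$-morphisms of pairs.
\item[(F2)] If $(X,Z)$ is an affine algebraic pair over $K$, its de Rham cohomology over $\Cp$ is $D_{\mathrm{pst}}\ot\Cp$ of its
$p$-adic \'etale cohomology \cite{Be}, and so carries $\phi=\varphi\ot\Fr$. The analytification map commutes with $\phi$
\cite[Theorem 5.3]{Sh}.
\item[(F3)] Suppose that $(X,Z)$ comes from a smooth affine weak formal scheme over $\O_K$ and a smooth relative divisor. Then $\phi$ is induced
by any continuous $\Fr$-semilinear endomorphism of $\O(X)$ which lifts the absolute Frobenius and preserves the ideal of $Z$.
\end{description}
The last holds because the Hyodo--Kato complex is then functorially the rigid cohomology of the special fiber
(\cite{CN1}, \cite[\S4]{CN2}), and $\iota_{\mathrm{HK}}$ is natural for morphisms and for $\Fr$.

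For $\alpha\in\bS$, put $\Phi=p^{-d-1}\phi$ on $M(\alpha)$. It sends $M_{\ua'}(\alpha)$ to $M_\ua(\alpha)$. On $H^{d+1}_\dR(Y)^+$
it sends $\Theta_{\ua'}$ to $\Theta_\ua$, by \eqref{Theta}. The Hodge filtration of $H(\alpha)$ jumps in $[0,d]$, so by weak
admissibility the slopes of $\varphi$ on it are $\leq d$. Thus $\Phi^{-m}\to0$ on $H(\alpha)$, and $1-\Phi$ is bijective there.
Consequently there are unique lifts $e^\Phi_\ua(\alpha)\in M_\ua(\alpha)$ of the $\Theta_\ua$ such that
\[
\Defn\Phi\big(e^\Phi_{\ua'}(\alpha)\big)=e^\Phi_\ua(\alpha).
\]

In the rest of this section we fix an orbit $O\subset I$ of $\ua\mapsto\ua'$. A subscript $O$ indicates the sum over $\ua\in O$, and
$\rho$ is the common value of $\rho_\ua$. For any lift $v\in M_O(\alpha)$ of $\Theta_O$ we have
\begin{equation}\label{lim}
e_O^\Phi(\alpha)=\lim_{m\to\infty}\Phi^{-m}v.
\end{equation}
We may assume that $n_k$ is the denominator of $a_k$. Indeed, the pull-back by $x_k\mapsto x_k^m$ identifies the modules $M_O$ for
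$n_k$ and $mn_k$, and multiplies all $\Theta_\ua$ and $\omega_\ua$ by $m$.

\subsection{A lifting of Frobenius}
\begin{lem}\label{lift}
Let $c$ be admissible for $1/n$, and put $y=1-x^n$. Let $X_\lambda$ be the locus $|y|\leq\rho_{1/n}\lambda$, $|1-y|\geq1/\lambda$ in the
$x$-line. For $\lambda>1$ near $1$ there is a morphism $\ws:X_\lambda\to\G_m^\an$ such that
\[
\ws^*y=cy^p,\qquad\ws^*x^{-na'}=\beta_a\Big(y\frac d{dy}\Big)x^{-na}
\]
for all $a$ with denominator $n$. The reduction of $X_1$ is \'etale over the line with coordinate $y/\varpi_{1/n}$, and
$\ws^*\circ\Fr$ lifts its absolute Frobenius.
\end{lem}
\begin{proof}
As in \eqref{binomD}, $\beta_a(y\frac d{dy})x^{-na}=E_a(y)x^{-na}$, where $E_a$ is analytic on the connected affinoid
$|y|\leq\rho_{1/n}\lambda$, $|1-y|\geq1/\lambda$. By the definition of $\beta_a$, its Taylor series at $0$ is
$(1-cy^p)^{-a'}(1-y)^a$. In particular $E_a$ is a unit. Take $b$ with $b'=1/n$, and define $\ws^*x^{-1}=E_b(y)x^{-nb}$.
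Both formulas then follow by comparing Taylor series at $y=0$.

In the tame case the covering $x\mapsto y$ is clearly finite \'etale modulo $p$ on $X_1$. In the wild case
$((1+\pi w)^n-1)/(n\pi)$ has integral coefficients and reduces to $w-w^p$. So $X_1$ is the disjoint union of the $n/p$ discs
$x=\zeta(1+\pi w)$, $|w|\leq1$ $(\zeta\in\mu_n/\mu_p)$, and each of them reduces to an Artin--Schreier covering.

By admissibility, $\ws^*\circ\Fr$ reduces to a lifting of the absolute Frobenius of the base to this finite \'etale covering.
It fixes the points $\zeta\in\mu_n$, since $\ws(\zeta)=\zeta^{nb}=\Fr(\zeta)$. These points meet every component, so the lifting is the
absolute Frobenius.
\end{proof}
Let $\sigma(t)=ct^p$ be admissible for $O$. By Corollary \ref{calc} we can define a linear map $\Psi:\sigma^*M_O\to M_O$ over $T_\mu$, for
$\mu$ near $1$, by
\[
\Defn\Psi(D^je_{\ua'})=p^{-j}D^j\beta_\ua(D)e_\ua\qquad(0\leq j\leq d+1).
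\]
\begin{prop}\label{frob}
Let $\mu>1$ be near $1$, and let $\alpha\in\bS\cap T_\mu$.
\begin{enumerate}
\item[\rm(1)] $\Psi:M_O(\sigma(\alpha))\to M_O(\alpha)$ commutes with $\Phi$. Hence it sends $e^\Phi_{\ua'}(\sigma(\alpha))$ to $e^\Phi_\ua(\alpha)$.
\item[\rm(2)] If $\alpha\in T_1$ and $\sigma(\alpha)=\Fr(\alpha)$, then $\Phi(D^je_{\ua'})=p^{-j}D^j\beta_\ua(D)e_\ua$ in $M(\alpha)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y^\lambda\subset Y^\an$ be the inverse image of $B_\lambda$, regarded as a dagger affinoid, and let $Y^\lambda_\alpha=Y^\lambda\cap Y_\alpha^\an$.
Write $c=\prod c_k$ with $c_k$ admissible for $a_k$. For $\lambda$ near $1$, Lemma \ref{lift} gives a morphism
$\ws:(Y^\lambda,Y^\lambda_\alpha)\to(Y^\an,Y^\an_{\sigma(\alpha)})$ with
\begin{equation}\label{pull}
\ws^*(D_0^j\Theta_{\ua'})=p^{d+1-j}D_0^j\,\beta_{a_0}(D_0)\cdots\beta_{a_d}(D_d)\Theta_\ua.
\end{equation}
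Fix $\lambda>1$ and take $\mu$ as in Proposition \ref{cont}. We claim that the restriction
\begin{equation}\label{res}
M_\ua(\alpha)\lra H^{d+1}_\dR(Y^\lambda,Y^\lambda_\alpha)_\ua
\end{equation}
is bijective, with inverse $f\Theta_\ua\mapsto[f\Theta_\ua]|_{t=\alpha}$.

The target is the quotient of the space of top forms by the forms $d((\tau-\alpha)\vartheta_1+d\tau\wedge\vartheta_2)$. The proposed inverse is
continuous. It kills these forms for algebraic $\vartheta_i$, and hence for all $\vartheta_i$ by density. So it is a left inverse.
The target is finite dimensional, hence Hausdorff by the open mapping theorem \cite[Proposition 8.8]{Sc}. As algebraic forms are
dense, \eqref{res} is surjective. This proves the claim.

By \eqref{pull} and Corollary \ref{calc}, the composite of $\ws^*$ with the inverse of \eqref{res} is $p^{d+1}\Psi$. So $\Psi$ commutes
with $\Phi$ by (F1) and (F2). Since $\beta_\ua(0)=1$, it induces $\Theta_{\ua'}\mapsto\Theta_\ua$ modulo $H$, and (1) follows.

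If $\alpha\in T_1$, then $\alpha$ lies in every $T_\mu$, and the proof of the claim also works for the dagger affinoid $Y^1$. The pair
$(Y^1,Y^1_\alpha)$ has good reduction by Lemma \ref{lift}. The map $\ws^*\circ\Fr$ lifts the absolute Frobenius, and sends $\tau-\alpha$ to
$c(\tau^p-\alpha^p)$. The forms $D_0^j\Theta_{\ua'}$ are defined over $\Q$. So (2) follows from (F3) and \eqref{pull}.
\end{proof}
On the annulus $\rho/\mu\leq|t|<\rho$, Lemma \ref{betaF} (1) gives
\[
(\per\,\Psi v)(t;\ve)=b_\ua(\ve)\,(\per\,v)(ct^p;\ve/p)
\]
for $v=e_{\ua'}$. Applying $D^j$ gives it for $v=D^je_{\ua'}$, and hence for all $v$. By Lemma \ref{vg} we conclude that
\begin{equation}\label{Psiv}
\Psi(\sigma^*v_{\ua',g})=v_{\ua,\tilde g},\qquad\tilde g(\ve)=b_\ua(\ve)g(\ve/p).
\end{equation}

\subsection{Horizontality of the fixed vector}
\begin{prop}\label{horiz}
Let $T\subset S^\an$ be one of the regions $|t|<\rho$, $|t|>\rho$, $|t-1|<1$. Put $\delta=d+1$ for the first, and $\delta=0$ for the others.
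Let $V$ be the space of horizontal sections of $M_O$ with coefficients in $\bigoplus_{j\leq\delta}\O(T)(\log t)^j$. If some element of $V$ lifts
$\Theta_O$, then some element of $V$ takes the value $e^\Phi_O(\alpha)$ at every $\alpha\in\bS\cap T$.
\end{prop}
\begin{proof}
Let $L$ be the first de Rham cohomology over $S$ of the Kummer pair $(\G_m\times S,\{w=1\}\cup\{w=t\})$. It has the basis
$k_0=[dw/(t-1)]$, $k_1=[dw/w]$, with $Dk_0=0$ and $Dk_1=k_0$. On $L(\alpha)$ one has the well-known formulas $\phi(k_0)=k_0$ and
$\phi(k_1-k_0\log\alpha)=p(k_1-k_0\log\alpha)$. So the substitution $k_0\mapsto1$, $k_1\mapsto\log t$ carries $\phi$ to $\Fr$ on each fiber.
It identifies $V$ with the space of horizontal sections of $M_O\ot\mathrm{Sym}^\delta L\subset M\ot L^{\ot\delta}$ over $T$.

Let $(X,Z)$ be the product over $S$ of $(Y\times S,\{\tau=t\})$ and $\delta$ Kummer pairs, and let $X_T\subset X^\an$ be the Stein space lying over $T$.
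The reduction of relative top forms to their classes in $M\ot L^{\ot\delta}$ extends continuously and $\O(T)$-linearly to analytic
forms on $X_T$. This follows from Proposition \ref{cont} (2) and the formula $[w^{m-1}dw]=m^{-1}(t^m-1)k_0$ for $m\ne0$. The extension commutes with
restriction to fibers. By density it kills the relative differentials of forms vanishing on $Z$. For the same reason it turns the Lie derivative
along an algebraic lift of $D$ tangent to $Z$ into $D$. By Cartan's formula, it therefore sends each class in
$H^{d+1+\delta}_\dR(X_T,Z)^+$ to a horizontal section over $T$.

Conversely, each $v\in V$ comes from such a class $\Xi$, whose restrictions to the fibers are the analytifications of the $v(\alpha)$.
To see this, tensor the exact sequence of complexes defining the Gauss--Manin connection with the flat $A$-algebra $\O(T)$.
By (F1) and (F2), the horizontal section attached to $\phi^{-1}\Xi$ has the value $\phi^{-1}(v(\alpha))$ at every $\alpha\in\bS\cap T$.
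In particular it lies in $V$. We have thus constructed an operator $\Phi^{-1}$ on $V$ which is compatible with every
evaluation map $V\to M_O(\alpha)$.

These evaluation maps are injective. Indeed, a horizontal section which vanishes at $\alpha$ vanishes near $\alpha$, and $T$ is connected.
In the first region one adds that the germ of $\log t$ is transcendental over $\O(T)$, as $dt/t$ has no meromorphic primitive on $T$.
Now let $v\in V$ lift $\Theta_O$. By \eqref{lim} at one point, $\Phi^{-m}v$ converges in the finite dimensional space $V$. By \eqref{lim} at the
other points, the limit has the required values.
\end{proof}

\section{Higher Ross symbols and Syntomic regulators}
\subsection{The regulator and its logarithm}\label{reg-sect}
Let $\alpha\in\bS$ and $V_\alpha=H^d_\et(U_{\alpha,\overline K},\Q_p(d+1))^+$. The symbol $\Ross$ is killed by the norm of each $\mu_{n_k}$.
So, by \cite[Theorem A]{NN}, its syntomic regulator lies in
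\[
H^{d+1}_\syn(U_\alpha,\Q_p(d+1))^+\cong H^1_g(K,V_\alpha),
\]
and agrees there with the \'etale regulator. As in \cite{As2}, it is normalized to be the cup-product on symbols.

A class in $H^1_g(K,V_\alpha)$ is a potentially semistable extension of $\Q_p$ by $V_\alpha$. In $D_{\mathrm{pst}}\ot\Cp$ of this extension, $1$ has a
unique lift $e$ in $\mathrm{Fil}^0$, and a unique lift $e^\Phi$ fixed by the Frobenius $\Phi$. We put
\[
\Defn\Log=e-e^\Phi\in H(\alpha).
\]
On $H^1_e$ this is the Bloch--Kato logarithm, up to the sign convention. In general the extension is determined by $e-e^\Phi$ and
$\mathsf Ne^\Phi$, and the latter is read off from the dependence of $\Log$ on $\log p$. So a formula for $\Log$ which is valid for all
branches determines the regulator completely. For $p\nmid n_0\cdots n_d$ and $\alpha\in W$ with $\alpha\not\equiv0,1$, the de Rham class called
$\reg_\syn$ in \cite{As2} is $e-\Phi e=(1-\Phi)\Log$.
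\begin{lem}\label{reglem}
Put $\cL_\ua(\alpha)=e_\ua|_{t=\alpha}-e^\Phi_\ua(\alpha)\in H_\ua(\alpha)$. Then
\[
\Log(\Ross|_{U_\alpha})=\sum_{\ua\in I}\gamma_\ua\cL_\ua(\alpha).
\]
\end{lem}
\begin{proof}
The $+$ parts of the geometric \'etale cohomology of $Y$ and $Y_\alpha$ are concentrated in degrees $d+1$ and $d$. So the restriction from $Y$ to $Y_\alpha$ on
\'etale cohomology over $K$, in degree $d+1$, is the connecting map
\[
H^0\big(K,H^{d+1}_\et(Y_{\overline K},\Q_p(d+1))^+\big)\lra H^1(K,V_\alpha)
\]
of the \'etale version of \eqref{ext}. We fix the sign of the identification with $H^1(K,V_\alpha)$ by this statement. The symbol $\Ross$ is defined on $Y$,
with de Rham class $\sum\gamma_\ua\Theta_\ua$. Hence its regulator is the pull-back of \eqref{ext} along this class. As $\Theta_\ua$ is a logarithmic form
of top degree, $e=\sum\gamma_\ua e_\ua$. As $\Fr(\gamma_{\ua'})=\gamma_\ua$, we also have $e^\Phi=\sum\gamma_\ua e_\ua^\Phi(\alpha)$.
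\end{proof}
Our sign gives $De=\sum\gamma_\ua\omega_\ua$, in agreement with the proof of \cite[Theorem 5.3]{As2}.

\subsection{Main theorem}
\begin{thm}\label{main}
Let $p$ be any prime and let $\alpha\in K\setminus\{0,1\}$. Then $\Log(\Ross|_{U_\alpha})=\sum_\ua\gamma_\ua\cL_\ua(\alpha)$, where $\cL_\ua(\alpha)$ is
given as follows.
\begin{enumerate}
\item[\rm(1)] If $|\alpha|>\rho_\ua$, then $\cL_\ua(\alpha)=\eta_\ua(z^\infty_\ua)|_{t=\alpha}$.
\item[\rm(2)] If $|\alpha|<\rho_\ua$, then $\cL_\ua(\alpha)=\eta_\ua(z^0_\ua)|_{t=\alpha}$.
\item[\rm(3)] If $|\alpha|=\rho_\ua$ and $|\alpha-1|=1$, take $c=\Fr(\alpha)\alpha^{-p}$. Then the $\cL_\ua(\alpha)$, for $\ua$ in an orbit, are the unique
solution of
\[
\cL_\ua(\alpha)-\Phi\cL_{\ua'}(\alpha)=\kappa_\ua(D)\,\omega_\ua|_{t=\alpha},
\]
and $\Phi$ is given by $\Phi(D^j\omega_{\ua'})=p^{-j-1}D^j\beta_\ua(D)\omega_\ua|_{t=\alpha}$ for $0\leq j\leq d$.
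\item[\rm(4)] If $\rho_\ua=1$ and $|\alpha-1|<1$, take $c=1$. There are unique analytic functions $z^1_\ua$ on the disc $|t-1|<1$, for $\ua$ in an orbit,
such that
\begin{equation}\label{z1}
P_\ca z^1_\ua=(-1)^d,\qquad z^1_{\ua'}(t^p)=p^{d+1}\beta_\ca(D)z^1_\ua(t).
\end{equation}
They satisfy $\cL_\ua(\alpha)=\eta_\ua(z^1_\ua)|_{t=\alpha}$.
\end{enumerate}
\end{thm}
The four cases cover all $\alpha$.
\begin{proof}
The first assertion is Lemma \ref{reglem}. We fix an orbit $O$ and write $\rho=\rho_\ua$.

(1) By Lemma \ref{eta}, the sections $e_\ua-\eta_\ua(z^\infty_\ua)$ are horizontal on $T=\{|t|>\rho,\ t\neq1\}$. So Proposition \ref{horiz} applies,
and $\cL_\ua=\eta_\ua(z)$ for some $z\in\O(T)$ with $P_\ca z=(-1)^d$. Expand $z-z^\infty_\ua=\sum c_lt^l$ on $|t|>1$. Then
$l^{d+1}c_l=\prod_k(l-a_k)\,c_{l-1}$ for all $l\in\Z$. This forces $c_l=0$ for $l<0$, so that the series is $c_0F_\ca(t)$. As $F_\ca$ diverges
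on $|t|>1$, we get $c_0=0$. Since $T$ is connected, $z=z^\infty_\ua$.

(2) On $0<|t|<\rho$, the sections $v_{\ua,g}$ of Lemma \ref{vg} exhaust the horizontal sections. By Proposition \ref{horiz} we have
$e^\Phi_\ua=v_{\ua,g_\ua}$ for some $g_\ua\in1+\ve\Lambda$. Apply Proposition \ref{frob} (1) at a point with $\rho/\mu\leq|t|<\rho$, and use \eqref{Psiv}.
This gives $g_\ua(\ve)=b_\ua(\ve)g_{\ua'}(\ve/p)$. Hence $g_\ua=\Gamma_\ua$ by \eqref{gamma}.

(3) The formula for $\Phi$ is Proposition \ref{frob} (2), because $D^j\omega_\ua=D^{j+1}e_\ua$. The same proposition gives
\[
\cL_\ua-\Phi\cL_{\ua'}=e_\ua-\Phi e_{\ua'}=(1-\beta_\ua(D))e_\ua=\kappa_\ua(D)De_\ua.
\]
The solution is unique since $1-\Phi$ is bijective on $H(\alpha)$.

(4) Let $T=\{0<|t-1|<1\}$. We use Christol's transfer theorem \cite{Ch}. It concerns a connection over $\Cp(t)$ whose only pole in
$|t-1|<1$ is a simple pole at $1$, with exponents in $\Z_{(p)}$, and whose solutions at a generic point converge in the open unit disc.
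It asserts that the matrix of $(t-1)\frac d{dt}$ becomes constant after a change of basis which is analytic and invertible on $T$ and meromorphic at $1$.
This applies to $M_\ua$, by the proof of Corollary \ref{calc}. So $M_\ua$ has the same horizontal sections over $\O(T)$ as over $\Cp((t-1))$.

The leading coefficient of $DP_\ca$ has a simple zero at $t=1$. Hence $DP_\ca$ has at least $d+1$ independent solutions in $\Cp[[t-1]]$. The operator $P_\ca$ has at
most $d$. Otherwise its complex monodromy at $1$ would be trivial, whereas it is unipotent at $0$ and not at $\infty$. So $P_\ca z=(-1)^d$ is solvable
in $\Cp[[t-1]]$, and Proposition \ref{horiz} applies. We obtain $\cL_\ua=\eta_\ua(z^1_\ua)$ on $T$, where $P_\ca z^1_\ua=(-1)^d$ and $z^1_\ua$ is
meromorphic at $1$. The exponents of $DP_\ca$ at $1$ are $0,\ldots,d$ and $\sum a_k-1>-1$. Thus $z^1_\ua$ has no pole.

Next we prove the functional equation. Let $\ell_\ua$ be the linear form on $M_\ua$ equal to $(t-1)^{-1}$ times the coefficient of $D^{d+1}e_\ua$. It kills $e_\ua$ and
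sends $-\eta_\ua(z)$ to $z$. We claim that on $T_\mu$
\begin{equation}\label{dual}
\sigma^*\ell_{\ua'}=p^{d+1}\big(\beta_\ca(D)\ell_\ua\big)\circ\Psi.
\end{equation}
Both sides are analytic by Corollary \ref{calc}, and $T_\mu$ is connected. So it is enough to test \eqref{dual} on the sections $\sigma^*v_{\ua',g}$ over
$\rho/\mu\leq|t|<\rho$. By \eqref{Psiv} we need $z_{\ua',g}(t^p)=p^{d+1}\beta_\ca(D)z_{\ua,\tilde g}$. This is the coefficient of $\ve^{d+1}$ in the identity
\[
b_\ua(\ve)g(\ve/p)\,\beta_\ca(D)F_\ca(t;-\ve)=g(\ve/p)F_{\ca'}(t^p;-\ve/p),
\]
which holds by Lemma \ref{betaF}. Now apply \eqref{dual} to $\sigma^*e^\Phi_{\ua'}$ on the annulus $1/\mu\leq|t-1|<1$. By Proposition \ref{frob} (1), the second
equation of \eqref{z1} holds on this annulus. Hence it holds on the whole disc.

It remains to prove uniqueness. Let $(w_\ua)_{\ua\in O}$ be the difference of two solutions of \eqref{z1}, and suppose that it is not zero. As $P_\ca w_\ua=0$,
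there is a $\cD$-linear map $H_\ca\to\O(T)$ with $\omega_\ca\mapsto w_\ua$. For $f\in R$, the image of $[f\omega_\ca]$ is analytic at $t=1$, by \eqref{DDk} and
\eqref{bez}. Let $\Delta(f\omega_\ca)$ be its value there. By Proposition \ref{cont} and the maximum principle on $|t-1|\leq1/\mu$, the form $\Delta$ extends
continuously to $f\in\O(B_\lambda)$ for every $\lambda>1$. It kills the multiples of $\tau-1$ and the images of $D_k-D_0$. Therefore it is a linear form on
$\bigoplus_{\ua\in O}H^d_\dR(Y^1_1)_\ca$, where $Y^1_1=Y^1\cap\{\tau=1\}$.

Take all $c_k=1$. Then $\ws$ is an endomorphism of $Y^1_1$, and it lifts the Frobenius of a smooth affine $\F_p$-scheme. Let $E$ be the span of the classes
$D_0^j\omega_\ca$ with $j\geq0$ and $\ua\in O$. The cohomology is finite dimensional and Hausdorff, so $E$ is closed. Hence $E$ is stable under $\ws^*$ by \eqref{pull}.
Moreover
\[
\Delta(\ws^*D_0^j\omega_{\ca'})=p^{d-j}\big(D^j\beta_\ca(D)w_\ua\big)(1)=p^{-1}(D^jw_{\ua'})(1)=p^{-1}\Delta(D_0^j\omega_{\ca'}).
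\]
Since $\Delta$ is not zero on $E$, the number $p^{-1}$ is an eigenvalue of $\ws^*$. This is impossible, because the Frobenius slopes on the rigid
cohomology of a smooth variety are non-negative \cite[\S5.4]{Ke1}.
\end{proof}

\section{Applications}
\subsection{The unit root component}
Let $h(t)$ be the product of truncated hypergeometric series in \cite[\S4.1]{As2}, and let $\widehat B$ be the $p$-adic completion of
$W[t,((t-t^2)h(t))^{-1}]$.
\begin{cor}\label{cor-old}
Let $p\nmid n_0\cdots n_d$, let $\alpha\in W$ with $\alpha\not\equiv0,1$ mod $p$, and put $\sigma(t)=\Fr(\alpha)\alpha^{-p}t^p$. Then
\[
\reg_\syn(\Ross|_{U_\alpha})=\sum_{\ua\in I}\gamma_\ua\,\kappa_\ua(D)\,\omega_\ua|_{t=\alpha}.
\]
If $h(\alpha)\not\equiv0$ mod $p$, so that the terms of \eqref{old} are defined, then \eqref{old} holds.
\end{cor}
\begin{proof}
The first formula is Theorem \ref{main} (3). By \cite[Lemmas 4.2, 4.3]{As2}, which need only $p\nmid n_0\cdots n_d$, the form
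$Q(-,\eta_{-i_0,\ldots,-i_d})/Q(\omega_\ua,\eta_{-i_0,\ldots,-i_d})$ is defined over $\widehat B[1/p]$. It kills the eigenspaces other than $H_\ua$. Since
$F_\ua\,\eta_{-i_0,\ldots,-i_d}$ is horizontal, it sends $D^j\omega_\ua$ to $D^jF_\ua/F_\ua$. By continuity it sends $\kappa_\ua(D)\omega_\ua$ to
$(\kappa_\ua(D)F_\ua)/F_\ua$. By Lemma \ref{betaF},
\[
\kappa_\ua(D)F_\ua=\sum_k\widetilde\psi_p(a_k)-p^{-1}\log c+\int_0^t\big(F_\ua(t)-F_{\ua'}(ct^p)\big)\frac{dt}t,
\]
where $\widetilde\psi_p(x)=\Gamma_p'(x)/\Gamma_p(x)-\Gamma'_p(0)$. The right hand side is $\cF^{(\sigma)}_\ua F_\ua$ by the definition in \cite[\S2.3]{As2}.
\end{proof}

\subsection{Wild primes}
\begin{cor}\label{cor-indep}
Suppose that every $n_k$ is a power of $p$, and let $\alpha\in K\setminus\{1\}$ satisfy $|\alpha|>p^{-d-1}$. Then the vectors $\Log(\Ross|_{U_\alpha})$, for the
$\prod(n_k-1)$ choices of $\nu_k\neq1$, are linearly independent over $\Cp$. In particular the syntomic regulators of these symbols are linearly
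independent over $\Q_p$.
\end{cor}
\begin{proof}
All $a_k$ are wild, so $|a_k|\geq p$ and Theorem \ref{main} (1) applies. The ratio of the $m$-th term of $z^\infty_\ua(\alpha)$ to the first has absolute value at most
$(p^{d+1}|\alpha|)^{1-m}$. Hence $z^\infty_\ua(\alpha)\neq0$. The coefficient of $D^d\omega_\ua$ in $\cL_\ua(\alpha)$ is $(1-\alpha)z^\infty_\ua(\alpha)$, so
$\cL_\ua(\alpha)\neq0$ for all $\ua$. Finally, the matrix of the $\gamma_\ua$ is the tensor product of the invertible matrices $(1-\nu^i)_{\nu\neq1,\,0<i<n_k}$.
\end{proof}
For example, take $p=2$ and the K3 surfaces $(1-x_0^2)(1-x_1^2)(1-x_2^2)=\alpha$ of \cite[\S6.3]{As2}. Here $\ua=(\frac12,\frac12,\frac12)$ and
$\rho_\ua=|64|$. For $\mathrm{ord}_2(\alpha)<6$ we obtain
\[
\Log(\Ross|_{U_\alpha})=8\,\eta_\ua\left(\sum_{m=1}^\infty\frac{(64/t)^m}{m^3\binom{2m}m^3}\right)\bigg|_{t=\alpha}.
\]
This covers six of the seven singular K3 surfaces considered there. The seventh, $\alpha=64$, falls under Theorem \ref{main} (3).

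\begin{thebibliography}{CN2}
\bibitem[Am]{Am} Amice, Y., {\it Interpolation $p$-adique}. Bull. Soc. Math. France {\bf 92} (1964), 117--180.
\bibitem[As0]{New} Asakura, M., {\it New $p$-adic hypergeometric functions and syntomic regulators}. J. Th\'eor. Nombres Bordeaux {\bf 35} (2023), 393--451.
\bibitem[As1]{As1} Asakura, M., {\it A generalization of the Ross symbols in higher $K$-groups and hypergeometric functions I}. arXiv:2003.10652.
\bibitem[As2]{As2} Asakura, M., {\it A generalization of the Ross symbols in higher $K$-groups and hypergeometric functions II}. arXiv:2102.07946.
\bibitem[AH]{AH} Asakura, M., Hagihara, K., {\it Frobenius structure on hypergeometric equations, $p$-adic polygamma values and $p$-adic $L$-values}. arXiv:2307.08940.
\bibitem[AM]{AM} Asakura, M., Miyatani, K., {\it Milnor $K$-theory, $F$-isocrystals and syntomic regulators}. J. Inst. Math. Jussieu {\bf 23} (2024).
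\bibitem[Be]{Be} Beilinson, A., {\it On the crystalline period map}. Camb. J. Math. {\bf 1} (2013), 1--51.
\bibitem[BV]{BV} Beukers, F., Vlasenko, M., {\it Frobenius structure and $p$-adic zeta values}. arXiv:2302.09603.
\bibitem[Ch]{Ch} Christol, G., {\it Un th\'eor\`eme de transfert pour les disques singuliers r\'eguliers}. Ast\'erisque {\bf 119--120} (1984), 151--168.
\bibitem[Co]{Co} Coleman, R., {\it On the Frobenius matrices of Fermat curves}. In: $p$-adic analysis, Lecture Notes in Math. {\bf 1454}, Springer, 1990.
\bibitem[CN1]{CN1} Colmez, P., Nizio\l, W., {\it On $p$-adic comparison theorems for rigid analytic varieties, I}. M\"unster J. Math. {\bf 13} (2020); arXiv:1905.04721.
\bibitem[CN2]{CN2} Colmez, P., Nizio\l, W., {\it On the cohomology of $p$-adic analytic spaces, I: The basic comparison theorem}. J. Algebraic Geom. {\bf 34} (2025); arXiv:2104.13448.
\bibitem[De]{De} Deligne, P., {\it Hodge cycles on abelian varieties}. In: Lecture Notes in Math. {\bf 900}, Springer, 1982.
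\bibitem[GK]{GK} Gro\ss e-Kl\"onne, E., {\it Finiteness of de Rham cohomology in rigid analysis}. Duke Math. J. {\bf 113} (2002), 57--91.
\bibitem[Ke1]{Ke1} Kedlaya, K., {\it Fourier transforms and $p$-adic `Weil II'}. Compos. Math. {\bf 142} (2006), 1426--1450.
\bibitem[Ke2]{Ke2} Kedlaya, K., {\it Frobenius structures on hypergeometric equations}. arXiv:1912.13073.
\bibitem[NN]{NN} Nekov\'a\v r, J., Nizio\l, W., {\it Syntomic cohomology and $p$-adic regulators for varieties over $p$-adic fields}. Algebra Number Theory {\bf 10} (2016), 1695--1790.
\bibitem[Ne]{Ne} Nemoto, Y., {\it On the syntomic regulator of the Hesse cubic curves and $p$-adic hypergeometric functions}. arXiv:2609.10340.
\bibitem[Og]{Og} Ogus, A., {\it A $p$-adic analogue of the Chowla--Selberg formula}. In: $p$-adic analysis, Lecture Notes in Math. {\bf 1454}, Springer, 1990.
\bibitem[Sc]{Sc} Schneider, P., {\it Nonarchimedean functional analysis}. Springer, 2002.
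\bibitem[Sh]{Sh} Shao, X., {\it Hyodo--Kato cohomology in rigid geometry: some foundational results}. arXiv:2502.13315.
\end{thebibliography}
\end{document}
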